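# From single-atom kinetics to magic cross-sections: an analytic histogram for breaking nanowires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum cross-section histogram of a thermally thinning nanowire is derived in closed form from the dynamics of a three-dimensional lattice gas, for long fcc [011] and bcc [111] wires at low temperature. Its peaks lie at $\lfloor (p^2+3)/12\rfloor$ atoms, with $p$ an integer, and their heights and flanks are obtained with prefactors. The favorable configurations are selected by facet width and need not minimize the energy. The peak heights carry a superstructure of period six. Wires with no bond along their axis have no activated peaks.

---

The conductance $G$ of a metallic contact a few atoms wide is controlled by its narrowest section, and falls in steps as the contact breaks. Tunneling microscope and break junction experiments collect thousands of such traces into conductance histograms [1]. Peaks in these histograms need not signal conductance quantization, as aluminum shows [2]. At elevated temperatures they form long series, equally spaced in $\sqrt G$, which are attributed to electronic shells [3] and, in thicker wires, to atomic shells [4–6].

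Hasmy, Medina and Serena [7] separated geometry from transport by recording histograms of the minimum cross-section in embedded-atom molecular dynamics. For Al necks of up to 30 atoms they found favorable configurations, a shift toward larger and broader peaks on heating, and a dependence on orientation. Later simulations covered other metals and the conductance itself [5,8], and lattice Monte Carlo studies showed the faceting and stability of ⟨110⟩ wires [9].

On the analytic side, lifetimes have been calculated for electronic shells in a continuum model [10]. The accepted account of atomic shells assumes a prism with equal facets and one peak per completed facet [4,6], which fixes the peak spacing. To our knowledge, neither these assumptions nor the heights and shapes of the peaks have been derived from an atomistic dynamics.

In this letter we derive them, for arbitrarily large sections, in the broken-bond lattice gas. Barriers proportional to facet size are known for crystallites [11]. Erosion of the shortest side and non-Wulff droplet shapes are known in two-dimensional kinetic Ising models [12]. We combine these ideas with standard methods for reversible Markov chains [13] and a count of the kink configurations along the wire.

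We regard the crystal as a set of atomic *columns* parallel to the axis, labeled by the points of a triangular lattice. Successive atoms of a column are joined by a bond $a$ of energy $-J_a\equiv-J<0$, and the height $\zeta$ is measured in units of $|a|$. The other bonds $u$, of energies $-J_u<0$, project onto the three directions of the triangular lattice. Each direction carries either one bond $u$ or two bonds $u$ and $u+a$, whose couplings add up to at least $J$. This covers fcc [011] with nearest-neighbor bonds, unstrained or with the axial bond weakened by tension. It also covers bcc [111] with first- and second-neighbor bonds. These are the two structures proposed in Refs. [4,6].

The wire starts as the full prism $\Pi_P$ over a lattice hexagon $P$. The *width* of a side is its number of columns. Sites of $\Pi_P$ with $0<\zeta\le L$ evolve, the rest of $\Pi_P$ forms two frozen leads, and all other sites stay empty. Atoms are exchanged with a reservoir at the bulk chemical potential, so each broken bond contributes $J_u/2$ to the energy $\Omega$. Adding an atom with $n_u$ occupied neighbors along $\pm u$ costs

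$$\Delta\Omega=\sum_u J_u(1-n_u),\tag{1}$$

where the sum includes $a$. Each site changes state at rate $\min(1,e^{-\beta\Delta\Omega})$, in units of the attempt frequency, with $\beta=1/k_BT$.

The minimum cross-section $S$ is the least number of atoms in a slab $h<\zeta\le h+1$. Such a slab contains one site of each column. The histogram $H(N)$ of a breaking event is the time spent at $S=N$ before $S$ vanishes.

We take $\beta\to\infty$ and then $L\to\infty$. The sign $\simeq$ means that a ratio tends to one in probability, and a time is *bounded* if it is tight as $\beta\to\infty$ at fixed $L$. Events whose probability vanishes in the double limit are discarded. Put

$$q=e^{-\beta J},\qquad N_p=\left\lfloor\frac{p^2+3}{12}\right\rfloor .$$

**Theorem 1.** *Let all widths of $P$ be at least $w_0\ge3$. Let $12\le p\le 6w_0-3$ and $w=N_p-N_{p-1}$. The neck passes through a hexagonal prism of $N_p$ columns and smallest width $w$, and for $0\le k\le w-2$*

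$$H(N_p-k)\simeq\frac{\xi_p}{K_p}\,\frac{(2w-3)\,[(w-2)!]^2}{L^{2w-3}\,q^{\,w-1}}\;\frac{k!\,(6L^2q)^k}{(2k)!}.\tag{2}$$

*The remaining value $H(N_{p-1}+1)$ is bounded. In the limit the $\xi_p$ are unit exponential variables, independent of each other and of the sequence of hexagons. The number $K_p$ is the sum, over the narrowest facets, of the constants $\kappa_i\in(0,2)$ defined in Eq. (8), which depend only on the type of facet.*

The peaks are therefore at

$$N=12,\,14,\,16,\,19,\,21,\,24,\,27,\,30,\,33,\,37,\,40,\,44,\dots$$

The activation energy of every bin $N\ge 11$ in this range is $J(N-M-1)$, where $M$ is the largest $N_p$ below $N$.

The derivation has five stages. The first is geometric. Fix a hexagon $Q$ of smallest width $w\ge2$, and assume that deleting any narrowest side leaves a hexagon $Q'$ with all widths at least 2. The *bare prism* is the model with $P=Q$. Let $o$ be its full configuration and $U=\Omega-\Omega(o)$.

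A column containing a vacancy is *cut*. A *gap* is a maximal run of vacancies in a column, and its two ends are *kinks*. A *line* is a lattice line along a bond $u\ne a$, and it projects onto a *row* of $Q$. If there are $g$ gaps and $r$ denotes the number of runs of atoms on a line, counting broken bonds gives

$$U=Jg+\sum_{\rm lines}J_u\,(r-1).\tag{3}$$

The lengths of parallel rows form a concave sequence that increases on moving inward from either side. Thus every row has at least $w$ columns, and only the narrowest sides have exactly $w$. If fewer than $w$ columns are cut, or exactly $w$ that do not form a side, no line is empty and

$$U\ge Jg.\tag{4}$$

**Lemma.** *(a) If fewer than $w$ columns are cut, $o$ can be reached without an uphill move.*

*(b) Let $F\subset Q$ have fewer than $w$ columns. Then $Q\setminus F$ meets every row in one run if and only if $F$ consists of six Young diagrams, possibly empty, at the corners of $Q$.*

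*(c) Suppose the cut columns form a narrowest side. Cutting another column costs at least $J$. If a line is empty, the parallel lines of that facet containing no frozen atom can be emptied in succession without an uphill move, and the last removal on each is strictly downhill.*

*Proof.* Let $F_0$ be a connected component of a set $F$ with $|F|<w$. Its diameter is at most $w-2$, while nonadjacent sides are at least $w-1$ steps apart. Hence there is a corner such that $F_0$ touches no side other than the two meeting there. Let $d_1,d_2$ be the steps along these sides away from the corner. From any point of $F_0$, the steps $d_1$, $d_2$ and $d_1+d_2$ stay in $Q$.

For (a), let $F$ be the set of cut columns, and take the point of $F_0$ farthest along $d_1+d_2$. Its three forward neighbors are intact. Filling its gaps from their ends has every $n_u\ge1$, so is never uphill. Repeat with the remaining columns.

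For (b), the ray from a point of $F_0$ along $d_1$ or $d_2$ meets $Q\setminus F$. If that row has a single run, the opposite ray lies in $F$. Thus $F_0$ is a Young diagram. Conversely, corner diagrams of total size less than $w$ are disjoint and remove only end segments of rows.

For (c), every atom over $Q'$ has $n_a=2$ and all other $n_u\ge1$, so its removal costs at least $J$. If a line $\ell$ along $u$ is empty, remove the atoms of $\ell\pm a$ in order from one end. Each has at most one neighbor along $u$. It has at most one along each other bond of the facet, because $\ell$ is empty, and at most one along each bond leaving the facet. The last atom has $n_u=0$. ∎

The second stage counts the cheapest configurations. Suppose fewer than $w$ columns are cut, and the kinks are separated from each other and from the leads by more than the axial extent of a line. Each line then sees a single section $Q\setminus F$. By Eq. (3), $U=Jg$ exactly when every section has the form in Lemma (b). Read along the wire, the kinks then describe a walk of $2g$ steps on six Young diagrams. Each step adds or removes one box, and the walk begins and ends with empty diagrams.

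Each walk has $L^{2g}/(2g)!+O(L^{2g-1})$ placements, and only $O(L^{2g-1})$ configurations with $g$ gaps violate the separation condition. Let $D^\dagger$ add and $D$ remove a box in all possible ways. A diagram has one more addable than removable box, so $[D,D^\dagger]=6$ [14].

Call $|Q|-S$ the *deficit*. For $k<w$, deficit $k$ at energy $kJ$ requires $k$ additions followed by $k$ removals. There are $\langle0|D^kD^{\dagger k}|0\rangle=6^kk!$ such walks, so the number of these configurations is

$$a_k(L)=\frac{6^kk!}{(2k)!}\,L^{2k}\,[1+O(1/L)].\tag{5}$$

The third stage is the escape of the bare prism from $o$. Among the states with $U<(w-1)J$, let $\mathcal A$ contain those with fewer than $w$ cut columns and $\mathcal B$ the others. Let $\sigma$ be the time of first entry into $\mathcal B$. The time spent at $o$ before $\sigma$ is exponential, with some rate $\Gamma$, and is independent of the entry point. By detailed balance, the mean time spent at $x$ before $\sigma$ is $\mu(x)/\Gamma$, where

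$$\mu(x)=e^{-\beta U(x)}\,\mathrm{Prob}_x(o\text{ before }\mathcal B).\tag{6}$$

Over bounded times the dynamics converges to the zero-temperature chain, which makes every non-uphill move at unit rate. By Lemma (a), the probability in Eq. (6) tends to one on $\mathcal A$.

Decompose the escape at its last step $y\to x$ out of $\mathcal A$. By Eq. (4), $y$ has at most $w-2$ cut columns. So $x\notin\mathcal B$ and $U(x)\ge(w-1)J$. The step has weight $\mu(y)e^{-\beta[U(x)-U(y)]}$, which is asymptotic to $e^{-\beta U(x)}$.

If $U(x)=(w-1)J$, the zero-temperature chain from $x$ reaches $\mathcal A\cup\mathcal B$ with probability one, since until it does it can retrace its moves and drop to $y$. By Eq. (4) and Lemma (c), it can enter $\mathcal B$ only with exactly one narrowest side $i$ cut. Therefore

$$\frac{\Gamma}{q^{w-1}}\to\sum_i\gamma_i(L),\qquad \gamma_i(L)=\sum_{\substack{y\to x\\U(x)=(w-1)J}}\mathrm{Prob}^{\,T=0}_x(\text{enter }\mathcal B\text{ by side }i\text{ before }\mathcal A).\tag{7}$$

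We now evaluate $\gamma_i$ for large $L$. Every move takes place next to a kink of $x$ or of $y$. Hence steps for which both states have at most $w-2$ gaps number $O(L^{2w-4})$. Every other step creates a pair of adjacent kinks, and $x$ then has $w-1$ gaps. For all but $O(RL^{2w-4})$ of these steps, the new pair, the other kinks and the leads are more than $R$ apart. We let $R\to\infty$ after $L$.

By Eq. (4), the zero-temperature chain cannot create another gap except by emptying a line of a narrowest facet. Suppose first that the new pair is not a vacancy in one of the last two columns remaining on such a facet at that height. Its separation then performs a symmetric random walk. By recurrence it annihilates before meeting another kink, with probability tending to one, and the chain returns to $\mathcal A$.

In the other case, the local evolution is that of a two-column strip with one vacancy. Indeed, adding an atom beside the strip, or removing one beneath it, costs at least $J$. The first downhill move either heals the strip, giving $\mathcal A$, or leaves both columns cut, giving $\mathcal B$. For an infinite strip on facet $i$ we define

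$$\kappa_i=\sum_{\text{two columns}}\mathrm{Prob}^{\,T=0}(\text{a vacancy in that column leads to the second outcome}).\tag{8}$$

The strip process ends with probability one, because a downhill move is always accessible through a bounded number of local moves. A short gap can be closed. Opposite a long gap the other column can be cut, since the facet couplings sum to at least $J$. Once both columns are cut a line is empty, and Lemma (c) applies. These moves also show $0<\kappa_i<2$. Since the process ends in finite time, the distant kinks do not affect it as $R\to\infty$.

It remains to count the strips. The $w-2$ earlier gaps remove $j$ columns from one edge of the facet and $w-2-j$ from the other. Their kinks can be ordered in

$$\sum_j\binom{w-2}{j}^2=\binom{2w-4}{w-2}$$

ways. Together with the new vacancy they occupy $2w-3$ ordered heights. Thus

$$\gamma_i(L)\sim\kappa_i\binom{2w-4}{w-2}\frac{L^{2w-3}}{(2w-3)!}=\frac{\kappa_i\,L^{2w-3}}{(2w-3)[(w-2)!]^2}.\tag{9}$$

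Equations (6) and (7) have four further consequences as $\beta\to\infty$.

(i) The time away from $o$ has mean $O(q/\Gamma)$, so $\Gamma\sigma$ becomes a unit exponential. The expected number of jumps into a state $x$ is $O(e^{-\beta U(x)}/\Gamma)$, so $U\le(w-1)J$ up to $\sigma$. Until then the cut columns number fewer than $w$ or form a narrowest side.

(ii) The last excursion from $o$ has bounded duration. Its part up to $y$, reversed in time, converges to the zero-temperature chain from $y$ to $o$. The rest converges to that chain from $x$ to $\mathcal B$.

(iii) After $\sigma$, healing a column is uphill by Eq. (4), and cutting another is uphill by Lemma (c). So the set of cut columns is unchanged over bounded times. Some line is empty, because $U<wJ$. By Lemma (c) the facet is *cleared* in a bounded time, meaning that its atoms survive only within a fixed distance of the leads.

(iv) For $0\le k\le w-2$, the time $T_k$ spent before $\sigma$ with deficit at least $k$ obeys

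$$T_k\simeq\sigma\,a_k(L)\,q^k,\tag{10}$$

while $T_{w-1}$ has bounded mean.

To verify (iv), note that outside $\mathcal B$ a deficit of at least $k$, with $k\le w-1$, requires $U\ge kJ$. Equation (6) then bounds $T_{w-1}$ and shows that states with $U>kJ$ are negligible in $T_k$. The case $k=0$ is trivial. Otherwise take $x\in\mathcal A$ with $U(x)=kJ$, and use the time spent at $o$ as a clock, in which the excursions form a Poisson process. The time accumulated at $x$ by clock time $s/\Gamma$ has mean $s\mu(x)/\Gamma\to\infty$. Its variance is twice this mean, multiplied by the mean time spent at $x$ when starting there and stopping at $\{o\}\cup\mathcal B$. That factor is bounded by Lemma (a). Chebyshev's inequality gives a law of large numbers, which is locally uniform in $s$ by monotonicity. Equation (10) follows.

The fourth stage transfers these results to the actual wire, whose leads are wider than its neck. Let $E_b$ be the part of $\Pi_P$ with $\zeta\le b$ or $\zeta>L-b$. Suppose that at some stopping time the configuration $X$ satisfies

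$$\Pi_Q\subset X\subset\Pi_Q\cup E_b,\tag{11}$$

with $b$ independent of $L$. Initially this holds with $Q=P$ and $b=0$.

We run several processes with the same attempted additions and removals and the same acceptance variables. The cost (1) decreases when neighbors are added, so inclusions between configurations are preserved. Let $Y$ have $\Pi_Q\cup E_b$ frozen and occupied, with its other sites started from equilibrium. Then $X\subset Y$ at all later times.

If $Y$ has $n$ additional atoms, then

$$\Omega(Y)-\Omega(\Pi_Q\cup E_b)\ge cn-C,\tag{12}$$

with $c>0$ and $C$ independent of $L$. To see this, count runs as in Eq. (3). Energy can be gained only on the columns outside $Q$ and on the boundedly many lines crossing the boundary of $E_b$, by a bounded amount on each. Since $Q$ is an intersection of three strips, every additional atom lies on a line whose row misses $Q$. Apart from those exceptional lines, such a line was empty, and it holds at most $|P|$ atoms. This proves Eq. (12).

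Ground states of $Y$ therefore have $n\le C/c$. They contain no additional cluster without a bond to $E_b$, since deleting it would remove axial runs and increase no other count. So they lie in $\Pi_Q\cup E_{b_1}$, for a fixed $b_1$. Call $Y$ *clean* when it lies in this set. By stationarity, $Y$ is clean throughout any given bounded interval with probability tending to one.

Equation (12) also rules out regrowth. The event $S(X)>|Q|$ requires $n\ge L-2b$. On the other hand, a slab can always be emptied by at most $|P|$ removals, so the wire breaks within a time $e^{\beta C'}$, with $C'$ independent of $L$. For large $L$, the total later time with $S(X)>|Q|$ thus tends to zero.

Now start two bare prisms over $Q$ from the full configuration. The first, $X^-$, has length $L$. The second, $X^+$, is frozen in $E_{b_2}$, where the integer $b_2$ exceeds $b_1+1$ by more than the range of the bonds. Both are independent of $Y$, and

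$$X^-\subset X,\qquad X^-\subset X^+ .$$

If $Y$ has been clean since $X^+$ was last full, then also $X\subset X^+$ outside $E_{b_1}$, and

$$S(X^-)\le S(X)\le S(X^+).\tag{13}$$

Let $\sigma^\pm$ be the two escape times, and let $\theta$ be the time at which $X^+$ has cleared its facet. That facet is then also cleared in $X^-$. If $\theta<\sigma^-$, then (i) and Eq. (3) would give $U(X^-)<0$ for large $L$, placing $X^-$ in $\mathcal B$. Hence $\sigma^-\le\theta$, while $\theta-\sigma^+$ is bounded by (iii).

By Eq. (9), the rates for lengths $L$ and $L-2b_2$ have ratio tending to one. So $\Gamma\sigma^-$ and $\Gamma\sigma^+$ are asymptotically ordered and have the same limit law, which forces $\Gamma(\sigma^+-\sigma^-)\to0$. If $X^+$ were full at some time in $[\sigma^-,\sigma^+)$, it would need a fresh exponential time to escape. That event therefore has vanishing probability. By (ii), $\theta-\sigma^-$ is bounded, and by (iii) both prisms lose the same side.

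The process $Y$ is clean from the last full time of $X^+$ until $\theta$. At $\theta$, Eq. (11) thus holds for $Q'$, with a larger constant $b$. Side $i$ is selected with limiting probability $\kappa_i/\sum_j\kappa_j$.

The failures of Eq. (13) take up a vanishing fraction of each time $T_k$ of $X^+$, for $k\le w-2$. Indeed, by time reversal the age of an excursion seen at $x\in\mathcal A$ is bounded, and $Y$ is independent of that excursion. Since $a_k(L-2b_2)/a_k(L)\to1$, Eq. (10) holds for $X$ as well. Combining it with Eqs. (5), (7) and (9) gives Eq. (2) for $H(|Q|-k)$. The deficits $w-1$ and $w$ receive only a bounded time before $\theta$, and larger ones do not occur. The strong Markov property at $\theta$ gives the stated independence.

The fifth stage identifies the hexagons. Removing side $i$ raises its width $w_i$ by one and lowers $w_{i\pm1}$ by one. Closure of the polygon requires $w_1-w_4=w_5-w_2=w_3-w_6$. So three consecutive sides have the smallest width $w$ only if the hexagon is regular.

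In any other hexagon, removing a narrowest side creates at most one side of width $w-1$. That side is removed next, and all widths are again at least $w$. Since the area decreases, the wire reaches a regular hexagon of width at least $w_0$, and all widths on the way are at least $w_0-1\ge2$.

From there, the narrowest sides at each step are equivalent under the symmetries of the pattern of widths. The sequence is the following.

| $p$ | Widths | Columns | Narrowest sides |
|---|---|---|---|
| $6m+3$ | all $m+1$ | $3m^2+3m+1$ | 6 |
| $6m+2$ | $(m+2,m,m+1,m+1,m+1,m)$ | $3m^2+2m$ | 2 |
| $6m+1$ | $(m+1,m+1,m,m+1,m+1,m)$ | $3m^2+m$ | 2 |
| $6m$ | $(m+1,m,m+1,m,m+1,m)$ | $3m^2$ | 3 |
| $6m-1$ | $(m,m+1,m,m,m+1,m)$ | $3m^2-m$ | 4 |
| $6m-2$ | $(m+1,m,m,m,m+1,m-1)$ | $3m^2-2m$ | 1 |
| $6m-3$ | all $m$ | $3m^2-3m+1$ | 6 |

The third column equals $N_p$. For $p\ge12$, both the hexagon and its successor have all widths at least 2, as was assumed. This completes the proof of Theorem 1. ∎

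For fcc under tension the constants $\kappa_i$ are pure numbers. Let $J<J_u$ for all $u\neq a$, with equal couplings on the inclined bonds. A gap of length $\ell$ in the strip grows at rate 2 and shrinks at rate 2, except that a single vacancy heals at rate 1. The opposite column is cut downhill at rate $\ell+j$, where $j=0$ on {100} facets and $j=1$ on {111} facets. The healing probabilities $h_\ell$ satisfy

$$(4+j)h_1=1+2h_2,\qquad (4+\ell+j)h_\ell=2h_{\ell-1}+2h_{\ell+1}\quad(\ell\ge2).$$

The bounded solution gives

$$\kappa=2(1-h_1),\qquad h_1=\cfrac{1}{4+j-\cfrac{4}{6+j-\cfrac{4}{7+j-\cdots}}},$$

so that $\kappa_{100}\approx1.386$ and $\kappa_{111}\approx1.544$.

The peak spacing in $\sqrt N$ tends to $1/\sqrt{12}$. This is the spacing obtained in Ref. [4] by assuming equal facets. Here equal facets follow from the barrier $(w-1)J$, which involves only the axial bond.

The $N_p$ are familiar as optimal sizes on the isotropic triangular lattice [15], but in fcc the favorable sections need not be ground states. By run counting, the unstrained regular prism with $N=91$ costs $(2+2+1)\times11\,J=55J$ per period. Compare a $10\times10$ rhombus bounded by {111} planes, with six columns trimmed from one acute corner and three from the other. It also has $N=91$, and costs only $(20+20+14)J=54J$.

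The table also gives a superstructure of the heights. Five peaks of each shell share the barrier $(m-1)J$. In bcc, where all facets are equivalent, the means of their limit laws are in the ratio

$$2:3:4:6:6$$

in order of increasing $N$. In stretched fcc the same ratios hold to within 12%. The sixth peak, at $N=21,40,65,\dots$, has a barrier lower by $J$, so each closed shell stands above both neighboring peaks. This modulation is strictly periodic in $p$ and involves no beating of electronic orbits.

Temperature acts on Eq. (2) in two ways. With sampling interval $\Delta t$, a peak is resolved, to exponential accuracy, only if $(w-1)J>k_BT\ln\Delta t$. Since $N\approx3w^2$, the low peaks are lost first. At the same time the flank ratio $H(N_p-1)/H(N_p)\simeq3L^2q$, valid for $w\ge3$, increases. Both trends agree with those reported in Ref. [7]. In the metastable equilibrium, the broadening can be summed to all orders.

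**Theorem 2.** *Give the bare prism its Gibbs distribution, conditioned on fewer than $w$ cut columns. Let $\beta,L\to\infty$ with $t^2=6L^2q$ fixed, and then let $w\to\infty$. Then*

$$\mathrm{Prob}(|Q|-S\le k)\to e^{-t^2/2}\sum_{j=0}^{k}\omega_j\,e^{tx_j},\tag{14}$$

*where $x_j$ and $\omega_j$ are the nodes and weights of the $(k+1)$-point Gauss quadrature rule for the standard normal density.*

*Proof.* There are at most $[|Q|(L+1)]^{2g}/(2g)!$ configurations with $g$ gaps, each of weight at most $q^g$. The limit can therefore be taken term by term in $g$. Only separated kinks with $U=Jg$ survive, and each closed walk of $2g$ steps receives weight $(t^2/6)^g/(2g)!$. The conditioning only removes walks with $g\ge w$.

As $w\to\infty$, the partition function thus tends to $\langle0|e^{tZ}|0\rangle$, with $Z=(D+D^\dagger)/\sqrt6$. On the normalized vectors $D^{\dagger n}|0\rangle$, the operator $Z$ is tridiagonal, with zero diagonal and off-diagonal entries $\sqrt n$. This is the Jacobi matrix of the normal density, so the partition function is $e^{t^2/2}$. Restricting the deficit to at most $k$ truncates $Z$ to its first $k+1$ rows and columns. The spectral measure of that truncation in the state $|0\rangle$ is the Gauss rule [16]. ∎

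For example, deficits 0 and 1 have probabilities $e^{-t^2/2}$ and $e^{-t^2/2}(\cosh t-1)$. The first flank overtakes the magic value at $\cosh t=2$. Equation (14) is an equilibrium statement. Its agreement with the dynamical histogram is proved here only in the regime of Theorem 1, where its leading terms in $t$ give the last factor of Eq. (2).

We turn finally to other orientations, with the same dynamics and any fixed initial section.

**Theorem 3.** *If no bond is parallel to the axis and $L$ is large enough, the mean breaking time is bounded uniformly in $T$.*

*Proof.* Choose a linear function $\varphi$ that vanishes along the axis but on no bond vector. For small $\epsilon>0$, the function $\psi=\varphi-\epsilon|\zeta-L/2|$ is strictly monotone along every bond line. Remove the atoms in order of decreasing $\psi$. Each has all $n_u\le1$ when it is removed, so no move is uphill. For large $L$, the central slab is emptied before a frozen atom is reached. This works from every configuration, and all rates are at most one. The probability of breaking within unit time therefore has a positive lower bound independent of $T$ and of the configuration. ∎

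With nearest-neighbor bonds, fcc [001] and [111] wires thus have no activated peaks, and ⟨110⟩ is the only orientation that has them. This is consistent with the stability found in Ref. [9]. Activated peaks in wires pulled along other directions require something outside the model, such as a reorientation of the neck or additional forces.

In conclusion, the favorable configurations observed numerically in Ref. [7] for up to 30 atoms have an explicit counterpart for all sections above ten atoms. Equation (2) gives the positions, heights and flanks of the peaks, together with their fluctuations between breaking events. It derives the equal-facet rule and predicts a weak peak just above each closed shell. The results concern a rigid lattice with pair energies, thinning by exchange of atoms at fixed length. They do not cover embedded-atom forces, electronic shell energies, or the few-atom peaks produced by pulling at 4 K.
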